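# The exact complexity of convex $(L_0,L_1)$-smooth minimization, with a parameter-free method and a sharp bound for clipping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbunov et al. proved that clipped gradient descent minimizes a convex $(L_0,L_1)$-smooth function in $O(L_0R^2/\varepsilon+(L_1R)^2)$ steps. We improve this result and its successors in three ways. First, we determine the deterministic and randomized oracle complexity up to absolute constants, jointly in $L_0$, $L_1$, the distance $R$, the initial gap $\Delta$ and the accuracy $\varepsilon$. Second, we give a deterministic gradient-only method that knows none of these five quantities. For $\varepsilon\le L_0R^2$ it attains the optimal complexity, up to an additive doubly logarithmic cost for an arbitrary initial length scale. Third, we replace the exponent $2$ in the original theorem by $4/3$ and show that $4/3$ is sharp.

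## 1. Setting and results

Let $f:\mathbb R^d\to\mathbb R$ be convex, differentiable and $(L_0,L_1)$-smooth [2, 3], where $L_0,L_1>0$:
$$\|\nabla f(x)-\nabla f(y)\|\le\Big(L_0+L_1\sup_{u\in[x,y]}\|\nabla f(u)\|\Big)\|x-y\|.\tag{1}$$
Let $x^*$ be a minimizer and put $F=f-f(x^*)$. The starting point satisfies $\|x_0-x^*\|\le R$ and $F(x_0)\le\Delta$. An *$\varepsilon$-solution* is a point with $F\le\varepsilon$. We use four quantities that are invariant under rescaling $x$ and $f$:
$$Q=\sqrt{\frac{L_0R^2}{\varepsilon}},\qquad K=L_1R,\qquad S=\log\Big(e+\frac\Delta\varepsilon\Big),\qquad \Lambda=\log\Big(e+\frac{L_1^2\varepsilon}{L_0}\Big).$$
The initial gap can be exponential in $K$, so $S$ can be of order $K$ and cannot be neglected as a logarithmic factor. The symbols $O,\Omega,\lesssim,\asymp$ hide only absolute constants.

### Previous results

**Clipped gradient descent.** Gorbunov et al. [1, Theorem 3.3] proved the bound $O(Q^2+K^2)$. Vankov et al. [4] and Lobanov et al. [5] proved $O(Q^2+KS)$, whose second term is again $K^2$ in the worst case.

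**Acceleration with known parameters.** Accelerated methods appear in [1, 4, 6, 10, 11]. The strongest results I know are due to Rudomanov, Fomin, Gasnikov and Stonyakin.

- With no constraint on $\Delta$, and for $4\varepsilon\le L_0R^2$, the complexity is $\Theta(1+Q+K)$. See [9, Theorem 2.6], which takes its lower bound from [8]. The method uses $L_0,L_1,R,\varepsilon$.
- For $\Delta=4\varepsilon$, the complexity is $Q+K^{2/3}$ up to logarithmic factors [8].
- For general $\Delta$, [8] proves the upper bound $1+Q+(KS)^{2/3}$ times a logarithm. The version I consulted lists no matching lower bound. The second stage of [9], tuned using $\Delta$, has the $(KS)^{2/3}$ dependence without that logarithm.

**Unknown parameters.** Borodich and Kovalev [7] obtain the term $Q$ adaptively, with an additive higher power of $K$. Tyurin et al. [10] also report a parameter-free accelerated guarantee. I have not compared its exact form with Theorem 2, but the lower bound of Theorem 1 applies to it.

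### New results

Let $N_{\rm det}$ be the least number of value-and-gradient queries with which, in every dimension, some deterministic method finds an $\varepsilon$-solution for every $f$ as above. Define $N_{\rm rand}$ likewise for randomized methods with success probability at least $1/2$. Queries and outputs are unrestricted.

**Theorem 1 (exact complexity).** For all $L_0,L_1,R,\varepsilon>0$ and $\Delta\ge4\varepsilon$,
$$1+N_{\rm det}\ \asymp\ 1+N_{\rm rand}\ \asymp\ 1+Q+\min\Big\{(KS)^{2/3},\ K,\ \frac{K^2}{\Lambda^2}\Big\}.$$

The new content is the lower bound for every gap and every accuracy, together with the third regime. In particular, the factor $S^{2/3}$ is necessary until $S\asymp\sqrt K$, beyond which a larger gap costs nothing more.

**Theorem 2 (parameter-free method).** There is a deterministic method that queries only gradients, takes as input only $x_0$ and an arbitrary $\bar r>0$, and has the following property. Simultaneously for all valid $L_0,L_1,R,\Delta$ and all $\varepsilon>0$, its current output is an $\varepsilon$-solution at all times after
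$$O\Big(1+Q+\min\{(KS)^{2/3},K\}+\log\big(1+|\log(R/\bar r)|\big)\Big)$$
queries.

Apart from the last term, this matches Theorem 1 whenever $\Lambda^2\lesssim1+K$. That includes every $\varepsilon\le L_0R^2$. I do not claim a parameter-free bound in the remaining regime.

Let $\nu=0.567\ldots$ solve $\nu=e^{-\nu}$. The method of [1] is
$$x_{k+1}=x_k-\frac{\eta\,\nabla f(x_k)}{L_0+L_1\|\nabla f(x_k)\|},\qquad 0<\eta\le\nu/2.\tag{2}$$
Call step $k$ *large* if $\|\nabla f(x_k)\|\ge L_0/L_1$. In [1] the number of large steps is bounded by $8K^2/(\nu\eta)$.

**Theorem 3 (sharp bound for clipping).**

(a) Method (2) makes at most $11K^{4/3}/\eta$ large steps, and
$$F(x_N)\le\frac{4L_0R^2}{\eta(N+1)}\qquad\text{for all }N\ge22K^{4/3}/\eta.$$
At most $\big(2Q^2+\min\{11K^{4/3},4K\sqrt S\}\big)/\eta$ iterates have $F(x_k)>\varepsilon$.

(b) There is an absolute $c>0$ such that, whenever $K$ is sufficiently large, some admissible $f$ and $x_0$ satisfy $\|\nabla f(x_k)\|\ge L_0/L_1$ and $F(x_k)>L_0R^2$ for all $k\le cK^{4/3}/\eta$.

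As in the earlier work, the terms involving $K$ dominate these complexity bounds only when $\varepsilon\gtrsim L_0/L_1^2$.

## 2. Preliminaries

We use three inequalities from [1, Lemmas 2.1 and 2.2]. The first two are due to [3]. For all $x,y$,
$$\|\nabla f(y)-\nabla f(x)\|\le(L_0+L_1\|\nabla f(x)\|)\,\|y-x\|\,e^{L_1\|y-x\|},\tag{3}$$
$$F(x)\le\tfrac12L_0\|x-x^*\|^2e^{L_1\|x-x^*\|},\tag{4}$$
$$\frac{\nu\|\nabla f(x)\|^2}{2(L_0+L_1\|\nabla f(x)\|)}\le F(x).\tag{5}$$
Solving (5) gives $\|\nabla f(x)\|\le2\sqrt{L_0F(x)}+4L_1F(x)$.

We also use an argument from [13, Lemma 3.2.1]. Suppose $g=\nabla f(x)\ne0$ and put $m(x)=\langle g,x-x^*\rangle/\|g\|\ge0$. The point $q=x^*+m(x)g/\|g\|$ satisfies $\langle g,q-x\rangle=0$, so $f(x)\le f(q)$. Applying (4) at $q$ gives
$$F(x)\le \frac{L_0}{L_1^2}\,e^{2L_1m(x)}.\tag{6}$$

## 3. The lower bound in Theorem 1

As in [8], we conjugate a strongly convex function on a weighted simplex and embed the result in random directions. Our regularizer is an entropy composed with a geometric moving average. It has the required curvature, yet its partial derivatives drop by at most a constant from one coordinate to the next. A single family then covers all regimes without logarithmic loss.

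**Proposition 4.** Let $N\ge1$ be an integer, and let $a>0$, $\beta=\min\{1,a\}$ and $h\ge8\log(1+2a)$. In sufficiently high dimension there is a distribution over convex $(26,26)$-smooth functions with the following properties. Each function has a minimizer of norm $h\sqrt N$ and satisfies $F(0)\le ah$. Any method making $N-1$ queries outputs, with probability at least $9/10$, a point with
$$F\ge\tfrac34\,ah\,e^{-4\beta N/h}.$$

*Proof.* Put $\lambda=\log(1+2a)$, $\rho=h\sqrt N$ and $a_j=ae^{-4\beta(j-1)/h}$. Then $\beta\le\lambda\le h/8\le\rho/8$.

**The regularizer.** Let $\varphi(q)=(1+q)\log(1+q)-q$. Define a linear map $P$ on $\mathbb R^N$ and a function $\omega$ on $\mathbb R^N_+$ by
$$(Ps)_i=\sum_{j\le\min\{i,N\}}2^{j-i-1}s_j\quad(i\ge1),\qquad\omega(s)=\sum_{i\ge1}\varphi\big((Ps)_i\big).$$
The series and its derivatives converge geometrically, and
$$w_j(s):=\partial_j\omega(s)=\sum_{l\ge0}2^{-l-1}\log\big(1+(Ps)_{j+l}\big).$$
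For $s\in[0,a]^N$ we have $0\le(Ps)_i\le\min\{a,\|s\|\}$ and $(Ps)_{i+1}\ge(Ps)_i/2$. Hence
$$0\le w_j\le\lambda,\qquad w_j-w_{j+1}\le\min\{\log2,a\}\le\beta.\tag{7}$$
Every $z\in\mathbb R^N$ satisfies $z_i=2(Pz)_i-(Pz)_{i-1}$, where $(Pz)_0=0$. Thus $\|z\|\le3\|Pz\|$, and
$$\langle\nabla^2\omega(s)z,z\rangle=\sum_i\frac{(Pz)_i^2}{1+(Ps)_i}\ge\frac{\|z\|^2}{9(1+\|s\|)}.\tag{8}$$
The Hessian of $t\mapsto\varphi(\|t\|)$ on $\mathbb R^d$ has eigenvalues $1/(1+\|t\|)$ and $\log(1+\|t\|)/\|t\|$. Both are at least $1/(1+\|t\|)$.

**The function.** Let $U$ be a $d\times N$ matrix with orthonormal columns $u_1,\dots,u_N$. Define
$$Z=\Big\{(s,t)\in\mathbb R^N_+\times\mathbb R^d:\ \sum_j\frac{s_j}{a_j}+\frac{\|t\|}{2a}\le1\Big\},$$
$$f(x)=\max_{(s,t)\in Z}\Big\{\langle Us+t,x\rangle+h\sum_js_j-\omega(s)-2\rho\|t\|-\varphi(\|t\|)\Big\}.\tag{9}$$
The maximizer is unique by strict concavity. By Danskin's theorem, $f$ is convex and differentiable, with $\nabla f(x)=Us+t$.

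Taking $(s,t)=0$ shows that $f\ge0$. At $x^*=-h\sum_ju_j$, which has norm $\rho$, the objective in (9) is nonpositive on $Z$. So $f(x^*)=0$. Also $f(0)\le ah$, since $\sum_j s_j\le a$ on $Z$.

Write $\xi_j=\langle u_j,x\rangle$ and $\tau=\|t\|$. The optimal $t$ is a nonnegative multiple of $x$, so (9) reduces to a concave problem in $(s,\tau)$ over a simplex. Its optimality conditions give $\mu\ge0$ with
$$a_j\big(h+\xi_j-w_j(s)\big)\le\mu,\qquad2a\big(\|x\|-2\rho-\log(1+\tau)\big)\le\mu.\tag{10}$$
Equality holds in the first if $s_j>0$, and in the second if $\tau>0$.

**Smoothness.** By (10), $s_j>0$ implies $\xi_j\ge-h$, and $\tau>0$ implies $\|x\|\ge2\rho$. Therefore
$$\langle Us,t\rangle\ge-\frac{\tau h\sqrt N\|s\|}{2\rho}=-\frac{\tau\|s\|}2.$$
So the maximizer $\zeta=(s,t)$ satisfies $\|\nabla f(x)\|^2\ge\|\zeta\|^2/2$.

Let $\zeta,\zeta'$ be the maximizers at $x,x'$, and put $G=\max\{\|\zeta\|,\|\zeta'\|\}$. By (8) and the Hessian bound after it, both objectives are strongly concave on $[\zeta,\zeta']$ with modulus $1/(9(1+G))$. Adding the two optimality inequalities gives
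$$\langle\nabla f(x)-\nabla f(x'),x-x'\rangle\ge\frac{\|\zeta-\zeta'\|^2}{9(1+G)}\ge\frac{\|\nabla f(x)-\nabla f(x')\|^2}{18(1+G)}.$$
Since $G\le\sqrt2\max\{\|\nabla f(x)\|,\|\nabla f(x')\|\}$ and $18\sqrt2<26$, condition (1) holds with $L_0=L_1=26$.

**The chain property.** Call $x$ *$k$-blind* if either $\|x\|\ge6\rho$, or $|\xi_j|\le\beta$ for all $j\ge k$. We claim:

1. At a $k$-blind point, $s_j=0$ for all $j>k$.
2. At an $N$-blind point, $f(x)\ge\frac34a_Nh$.

Suppose first that $\|x\|\ge6\rho$. Then
$$\mu\ge2a(\|x\|-2\rho-\lambda)>a(h+\|x\|),$$
so $s=0$ by (10). The feasible point $(0,2ax/\|x\|)$ gives $f(x)\ge2a(\|x\|-2\rho-\lambda)\ge ah$.

In the other case, put $y_j=h+\xi_j-w_j(s)$. For $k\le j<N$, (7) gives $y_j\ge3h/4$ and
$$y_{j+1}\le y_j+3\beta\le(1+4\beta/h)\,y_j<e^{4\beta/h}y_j.$$
Thus $a_{j+1}y_{j+1}<a_jy_j\le\mu$, which forces $s_{j+1}=0$. For the second claim, take the feasible point with $s_N=a_N$ and all other entries zero. By (7), it gives $f(x)\ge a_N(h-\beta-\lambda)\ge\frac34a_Nh$.

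**Random embedding.** Choose $U$ uniformly at random and fix the method's internal randomness. Let $f_k$ be defined by (9) with the extra constraints $s_j=0$ for $j>k$. It depends on $U$ only through $u_1,\dots,u_k$. By the first claim, $f_k$ and $f$ have the same value and gradient at every $k$-blind point.

Run the method with its $k$-th query $x_k$ answered by $f_k$, and call its output $x_N$. Then $x_k$ is a function of $u_1,\dots,u_{k-1}$. Given these vectors, each $u_j$ with $j\ge k$ is uniform on the unit sphere of a subspace of dimension greater than $d-N$. Hence the conditional mean of $\langle u_j,x_k\rangle^2$ is at most $\|x_k\|^2/(d-N)$.

By Chebyshev's inequality and a union bound, the probability that some $x_k$ is not $k$-blind is at most $36N^2\rho^2/(\beta^2(d-N))$. This is at most $1/10$ for large $d$. Outside this event, induction on $k$ shows that the run coincides with the run on $f$. The second claim then applies to $x_N$. ∎

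**Proof of the lower bound.** Translate and rescale so that $x_0=0$ and $L_0=L_1=26$. Then $K=26R$, $Q^2=26R^2/\varepsilon$ and $\Lambda=\log(e+26\varepsilon)$.

For an integer $N\ge1$ and $0<\sigma\le\log(\Delta/(2\varepsilon))$, set $h=R/\sqrt N$ and $a=2e^\sigma\varepsilon/h$. Suppose that
$$4\beta N/h\le\sigma\qquad\text{and}\qquad8\log(1+2a)\le h.\tag{11}$$
Then the functions of Proposition 4 are admissible, and with probability at least $9/10$ the error is at least $3\varepsilon/2$. Hence $N_{\rm rand}\ge N$.

We verify (11) for two choices of $N$. Below, $c>0$ is a sufficiently small absolute constant. If the chosen $N$ is zero, the corresponding term is $O(1)$ and there is nothing to prove.

*The term $Q$.* Take $N=\lfloor cQ\rfloor$ and $\sigma=\log2$. Then $4aN/h=416N^2/Q^2\le1/4$. Both parts of (11) follow, because $\beta\le a$ and $\log(1+2a)\le2a$.

*The other term.* Take
$$N=\big\lfloor c\min\{(KS)^{2/3},K,K^2/\Lambda^2\}\big\rfloor,\qquad\sigma=\min\big\{\log(\Delta/(2\varepsilon)),\sqrt K\big\}.$$
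Since $\Delta\ge4\varepsilon$, we have $S\le3\log(\Delta/(2\varepsilon))$. Therefore
$$4\beta N/h\le104N^{3/2}/K\le104c^{3/2}\min\{S,\sqrt K\}\le\sigma.$$
Also $h\ge\max\{\sqrt K,\Lambda\}/(26\sqrt c)\ge1$, so
$$\log(1+2a)\le\sigma+\log(1+4\varepsilon)\le\sqrt K+\Lambda\le h/8.$$
Taking the larger of the two values of $N$ proves the lower bound. ∎

## 4. The parameter-free method

The inner update is a clipped similar-triangles step. This update and a normalized-gradient warm start are used, with known parameters, in [9]. Damped momentum with multiplicative parameter updates goes back to [12]; see also [10].

There are two new ingredients. Lemma 6 shows that one pass/fail test can tune two parameters at constant amortized cost. Lemma 7 analyzes the warm start even when the guessed radius is far too small.

If any queried gradient is zero, the method stops and outputs that point. We assume from now on that this does not happen.

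### 4.1 A descent test

Let $g=\nabla f(y)\ne0$ and $z=y-sg/\|g\|$ with $s>0$. Say that this step of length $s$ *passes* if
$$\langle\nabla f(z),g\rangle\ge\tfrac34\|g\|^2.$$
By convexity, if a step passes then so do all shorter steps from $y$, and
$$f(z)\le f(y)-\tfrac34s\|g\|.\tag{12}$$
By (3) and the inequality $e^{1/5}/5<1/4$, a step passes whenever
$$s\,(L_0/\|g\|+L_1)\le1/5.\tag{13}$$

### 4.2 The inner method

**Procedure $\mathrm{ACC}(p,r)$.** Initialize $x=v=p$, $A=A_0:=r/\|\nabla f(p)\|$, $\theta=1$ and $h=r$. In each iteration compute
$$y=\frac{x+\theta v}{1+\theta},\qquad g=\nabla f(y),\qquad b=\min\Big\{\theta A,\frac h{\|g\|}\Big\},\qquad z=y-\frac{\theta b}{1+\theta}\,g,$$
and test the step from $y$ to $z$.

- If it fails, halve both $\theta$ and $h$, and change nothing else.
- If it passes, call the iteration *full* when $b=\theta A$, and *clipped* otherwise. Update
$$v^+=v-bg,\qquad x^+=\frac{Ax+bv^+}{A+b},\qquad A^+=A+b.$$
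Double $\theta$ after a full iteration, and double $h$ after a clipped one.

Each iteration uses two gradients. Let $D$ be the sum of $\|v^+-v\|^2$ over the passed iterations so far.

**Lemma 5.** At all times and for every $u$,
$$A\big(f(x)-f(u)\big)+\tfrac14D+\tfrac12\|v-u\|^2\le r\|p-u\|+\tfrac12\|p-u\|^2.$$

*Proof.* Initially this follows from convexity. A failed iteration does not change the left side. For a passed iteration, put $\kappa=b+b/\theta$. Then
$$A^+x^+=(A-b/\theta)x+\kappa z,\qquad\kappa y=(b/\theta)x+bv,\qquad A-b/\theta\ge0.$$
Convexity and (12) give
$$A^+f(x^+)\le(A-b/\theta)f(x)+\kappa f(y)-\tfrac34b^2\|g\|^2,$$
$$\kappa f(y)\le(b/\theta)f(x)+bf(u)+b\langle g,v-u\rangle.$$
Moreover,
$$b\langle g,v-u\rangle=\tfrac12\|v-u\|^2-\tfrac12\|v^+-u\|^2+\tfrac12b^2\|g\|^2.$$
Adding these three relations shows that the left side in the lemma does not increase. ∎

Since $\frac12\|p-u\|^2-\frac12\|v-u\|^2\le\|v-p\|\,\|p-u\|$, Lemma 5 implies
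$$A\big(f(x)-f(u)\big)+\tfrac14D\le(r+\|v-p\|)\,\|p-u\|.\tag{14}$$
The choices $u=x^*$ and $u=p$ in Lemma 5 give
$$\|v-x^*\|\le\|p-x^*\|+r,\qquad D\le2(\|p-x^*\|+r)^2,\qquad D\le4AF(p).\tag{15}$$

*Epoch $m$* consists of the iterations that start with $2^mA_0\le A<2^{m+1}A_0$. An epoch may be empty.

**Lemma 6.** Consider a run of $N$ iterations, all in epochs $0,\dots,J$. Let $D_m$ be the contribution to $D$ of epoch $m$, excluding its last iteration. Then, for any $0<H_0\le\dots\le H_J$,
$$N\lesssim\sqrt{L_02^JA_0}+\sum_{m=0}^J\Big(1+L_1H_m+\frac{D_m}{H_m^2}\Big)+\Big|\log\frac{H_0}r\Big|+\log\frac{H_J}{H_0}.$$

*Proof.* Define the decreasing sequence
$$t_m=\frac1{10\big(1+L_1H_m+\sqrt{L_02^{m+1}A_0}\big)}.$$
The tested length $s$ is at most $\min\{\theta^2A\|g\|,\theta h\}$. So if $\theta\le t_m$ and $h\le H_m$ in epoch $m$, then
$$s\,(L_0/\|g\|+L_1)\le L_0\theta^2A+L_1\theta h\le\tfrac1{100}+\tfrac1{10},$$
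and the test passes by (13).

Let $\psi(q)=\max\{2(q+1),-(q+1)\}\ge0$. During epoch $m$, use the potential
$$\Psi=\psi\big(\log_2(\theta/t_m)\big)+\psi\big(\log_2(h/H_m)\big).$$

At a failed iteration, at least one of the two arguments is positive, and both decrease by $1$. One term falls by $2$ and the other rises by at most $1$. Thus $\Psi$ falls by at least $1$.

At a passed iteration, one argument increases by $1$. If that argument was at most $-2$, then $\Psi$ falls by $1$. Otherwise call the iteration *productive*; in this case $\Psi$ rises by at most $2$.

Let $V$ be the initial value of $\Psi$ plus all increases caused by changes of epoch. The function $\psi$ is $2$-Lipschitz, and the sequences $t_m$ and $H_m$ are monotone. Hence
$$V\lesssim1+\log(1/t_J)+|\log(H_0/r)|+\log(H_J/H_0).$$
If $N'$ iterations are productive, then $0\le V+2N'-(N-N')$, so $N\le3N'+V$.

A productive full iteration multiplies $A$ by more than $1+t_m/4$. A productive clipped iteration has $\|v^+-v\|=h>H_m/4$. Therefore epoch $m$ contains at most $1+4/t_m+16D_m/H_m^2$ productive iterations. Sum over $m$ and use $\log(1/t_J)\le1/t_J$. ∎

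### 4.3 The full method

**Initialization.** Find the largest $r_0=2^j\bar r$, $j\in\mathbb Z$, for which the step of length $r_0$ from $x_0$ passes. Doubling and then bisecting on $j$ takes $O(\log(2+|j|))$ queries.

Write $g_0=\nabla f(x_0)$. Short steps pass by (13). By (12), a passing length $s$ satisfies $\frac34s\|g_0\|\le F(x_0)\le R\|g_0\|$. So $r_0$ exists, and
$$r_0\le2R,\qquad\tfrac34r_0\|g_0\|\le\Delta.\tag{16}$$

The method then alternates queries between two processes.

**Process I** runs $\mathrm{ACC}(x_0,r_0)$ indefinitely.

**Process II** runs *stages* $r=r_0,2r_0,4r_0,\dots$. A stage consists of *rounds* $n=1,2,4,\dots$. Round $(r,n)$ has two parts:

1. Set $p_0=x_0$. For $0\le k<n$, set $e_k=\nabla f(p_k)/\|\nabla f(p_k)\|$ and $p_{k+1}=p_k-(r/\sqrt n)e_k$. Let $p$ be a point of smallest gradient norm among $p_0,\dots,p_{n-1}$.
2. Run $n$ iterations of $\mathrm{ACC}(p,r)$.

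The stage ends as soon as some $p_k$ or $v$ leaves the closed ball $B(x_0,4r)$. A round in which this does not happen is *complete*.

**Output.** Give each state $(x,v,A)$ of each run $\mathrm{ACC}(p,r)$ the *score* $(r+\|v-p\|)/A$. The current output is the point $x$ with the smallest score seen so far. After the first query it is $x_0$, with score $\|g_0\|$.

### 4.4 Proof of Theorem 2

**Scores certify accuracy.** For every $u$,
$$\|p_{k+1}-u\|^2=\|p_k-u\|^2-\frac{2r}{\sqrt n}\langle e_k,p_k-u\rangle+\frac{r^2}n.\tag{17}$$
For $u=x^*$ the inner product is nonnegative, so $\|p_k-x^*\|\le R+r$. By (15), $\|v-x^*\|\le R+2r$. All these points therefore lie within $2R+2r$ of $x_0$, and a stage can end only if $r<R$.

Consequently $r\le2R$ and $\|p-x^*\|\le3R$ at all times. By (14), $F(x)$ is at most $3R$ times the score of $x$. Call a score at most $\varepsilon/(3R)$ a *success*. After the first success, every output is an $\varepsilon$-solution.

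If $\|g_0\|\le\varepsilon/(3R)$, we are done. Assume otherwise and put $M=2+Q+K$. The step of length $2r_0$ from $x_0$ fails, so (13) gives
$$R/r_0\le10(3Q^2+K)\le30M^2.\tag{18}$$
Initialization thus costs $O(\log(1+|\log(R/\bar r)|)+\log M)$ queries. Since $S\ge1$, we have $\log M\lesssim1+Q+\min\{(KS)^{2/3},K\}$. It remains to bound the time to success in each process.

**Process I succeeds within $O(W)$ queries, where $W=1+Q+(KS)^{2/3}$.**

By (15) and (16), its score is at most $6R/A$. So it has succeeded once $A\ge A_*:=18R^2/\varepsilon$. We have $A_0<A_*$. Let $J$ be the largest integer with $2^JA_0<A_*$.

By (3) and (5) respectively,
$$R\|g_0\|/\varepsilon\le Q^2e^K,\qquad R\|g_0\|/\varepsilon\lesssim Me^S.$$
Since $A_*/A_0=18(R/r_0)(R\|g_0\|/\varepsilon)$, it follows from (18) that
$$J+1\lesssim\min\{K,S\}+\log M\le\sqrt{KS}+\log M\lesssim W.$$

Apply Lemma 6 to any initial run of iterations that all start with $A<A_*$, using
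$$\alpha_m=\min\{1,\,2^mA_0\Delta/R^2\},\qquad H_m=R\,\alpha_m^{1/4}/\sqrt W.$$
By (15), $D_m\lesssim\alpha_mR^2$ and $\sum_mD_m\lesssim R^2$. We bound the terms of Lemma 6 in turn.

- The square-root term is $O(Q)$, and $\sum_m1=J+1\lesssim W$.
- If $\alpha_m<1$, then $L_1H_m+D_m/H_m^2\lesssim K\alpha_m^{1/4}/\sqrt W+W\alpha_m^{1/2}$. These bounds form geometric series, with total $O(K/\sqrt W+W)$.
- There are $O(S)$ epochs with $\alpha_m=1$, since these satisfy $R^2/\Delta\le2^mA_0<18R^2/\varepsilon$. Over them, $L_1H_m+D_m/H_m^2$ sums to $O(KS/\sqrt W+W)$.
- By (16) and (18), $\alpha_0\gtrsim M^{-4}$. So the logarithmic terms are $O(\log M+\log W)$.

Since $K\le KS\le W^{3/2}$, the total is $O(W)$.

**Process II succeeds within $O(1+Q+K)$ queries.** The key step is the following lemma, which involves neither $R$ nor $\Delta$.

**Lemma 7.** There are absolute constants $C,\delta>0$ such that every complete round with $n\ge C(1+L_1r)$ ends with $L_0A>\delta^2n^2$.

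*Proof.* Let $(x,v,A)$ be the final state. Suppose that, for some $\delta\in(0,1]$,
$$n\ge1/\delta,\qquad L_1r\le\delta n,\qquad L_0A\le\delta^2n^2.\tag{19}$$
The implied constants below do not depend on $\delta$.

The point $x$ is a convex combination of $p$ and the iterates $v$, so it lies in $B(x_0,4r)$. Thus (14) gives
$$D\le288r^2,\qquad f(x)-f(u)\le81r^2/A\quad\text{whenever }\|u-x\|\le r.\tag{20}$$

We first bound $\gamma=\|\nabla f(x)\|$. If $\gamma\ge nr/A$, then the step of length $r/(10n)$ from $x$ passes, by (13) and (19). In that case (12) and (20) give $\gamma\le1080\,nr/A$. So $\gamma\lesssim nr/A$ in either case.

Next we compare $\|\nabla f(p)\|$ with $\gamma$. Summing (17) with $u=x$ shows that some $k<n$ satisfies
$$\langle e_k,p_k-x\rangle\le\frac{17r}{2\sqrt n}\le\rho:=\frac{9r}{\sqrt n}.$$
Put $q=x+2\rho e_k$. Monotonicity of the gradient gives
$$\rho\|\nabla f(p_k)\|\le\langle\nabla f(p_k),q-p_k\rangle\le\langle\nabla f(q),q-p_k\rangle\le(8r+2\rho)\|\nabla f(q)\|.$$
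By the choice of $p$ and by (3),
$$\|\nabla f(p)\|\le3\sqrt n\,\|\nabla f(q)\|\le3\sqrt n\,(\gamma+2\rho L_0)\,e^{4L_1\rho}.$$
Using (19), we obtain
$$A/A_0=A\|\nabla f(p)\|/r\lesssim n^2e^{36\delta\sqrt n}.$$
Hence $J=\lfloor\log_2(A/A_0)\rfloor$ satisfies $J+1\lesssim\log(2n)+\delta\sqrt n$.

Apply Lemma 6 with every $H_m$ equal to $r/\sqrt{\delta n}$. Then $L_1H_m\le\sqrt n$, and $\sum_m D_m/H_m^2\lesssim\delta n$ by (20). The square-root term is at most $\delta n$, and the logarithmic terms are at most $\log n$. Therefore
$$n\le C_1\big(\delta n+\sqrt n\log(2n)\big)$$
for an absolute constant $C_1\ge1$.

Fix $\delta=1/(2C_1)$. The last inequality then forces $n\le n_0$ for an absolute constant $n_0$. Take $C>\max\{n_0,1/\delta\}$. If $n\ge C(1+L_1r)$, the first two conditions in (19) hold and $n>n_0$. So the third condition must fail. ∎

A complete round ends with score at most $9r/A$. By Lemma 7, it is a success whenever
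$$n\ge n(r):=C'\Big(1+L_1r+\sqrt{L_0rR/\varepsilon}\Big),$$
where $C'$ is an absolute constant. A round costs $O(n)$ queries, and $n$ doubles between rounds. So stage $r$ either ends or succeeds within $O(n(r))$ queries.

A stage with $r\ge R$ never ends, so some stage succeeds. Summing $n(r)$ over $r=2^jr_0\le2R$ and using (18) gives $O(\log M+K+Q)=O(1+Q+K)$ queries.

Alternating the two processes at most doubles the smaller of their costs. This proves Theorem 2. ∎

## 5. The upper bound in Theorem 1

Theorem 2 with $\bar r=R$ gives
$$N_{\rm det}\lesssim1+Q+\min\{(KS)^{2/3},K\}.$$
If $\Lambda<2$, this suffices, because then $K\lesssim1+K^2/\Lambda^2$.

If $\Lambda\ge2$, then $L_1^2\varepsilon/L_0=e^\Lambda-e\ge e^{\Lambda/2}$. Take $n=\lceil16K^2/\Lambda^2\rceil$ normalized gradient steps of length $R/\sqrt n$ from $x_0$. Summing (17) with $r=R$ and $u=x^*$ shows that some $k<n$ has $m(p_k)\le R/\sqrt n$. By (6),
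$$F(p_k)\le\frac{L_0}{L_1^2}\,e^{\Lambda/2}\le\varepsilon.$$
Returning the queried point of least value gives $N_{\rm det}\lesssim1+K^2/\Lambda^2$.

Together with $N_{\rm rand}\le N_{\rm det}$ and Section 3, this proves Theorem 1. ∎

## 6. Proof of Theorem 3

Rescale so that $L_0=L_1=1$ and $R=K$. Write $g_k=\nabla f(x_k)$, $F_k=F(x_k)$ and $\gamma_k=\eta/(1+\|g_k\|)$.

**(a)** By [1, Lemma 3.1], $F_{k+1}\le F_k-\gamma_k\|g_k\|^2/2$. By (5) and convexity, $\gamma_k\|g_k\|^2\le F_k\le\langle g_k,x_k-x^*\rangle$. Therefore
$$d_k:=\|x_k-x^*\|^2-\|x_{k+1}-x^*\|^2\ge\gamma_k\langle g_k,x_k-x^*\rangle\ge\gamma_kF_k,\tag{21}$$
and $\sum_kd_k\le K^2$.

At a large step, $\gamma_k\|g_k\|\ge\eta/2$, and $F_k\ge1/8$ by (5). Put $q_k=1-F_{k+1}/F_k$. The descent inequality, (21) and (6) give
$$d_kq_k\ge\frac{\gamma_k^2\|g_k\|^2}2\ge\frac{\eta^2}8,\qquad d_k\ge\frac\eta2\,m(x_k)\ge\frac\eta4\log F_k.\tag{22}$$

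Consider any finite set of large steps whose values $F_k$ lie in an interval $[\alpha,\alpha e^\sigma]$ with $\alpha>0$. Bound $q_k$ by $1$ for the last of these steps, and by $\log(F_k/F_{k+1})$ for the others. Since $F_k$ is nonincreasing, this gives $\sum q_k\le\sigma+1$. By (22) and Cauchy–Schwarz, the number of these steps is at most
$$\frac{\sqrt8}\eta\sum\sqrt{d_kq_k}\le\frac{K\sqrt{8(\sigma+1)}}\eta.\tag{23}$$

If any large step occurs, then $1\le Ke^K$ by (3), so $K\ge\nu$. By (22), at most $4K^{4/3}/\eta$ large steps have $\log F_k>K^{2/3}$. For the others, apply (23) with $\alpha=1/8$ and $\sigma=K^{2/3}+\log8$. Since $K\ge\nu$, we have $\sigma+1\le6K^{2/3}$, so there are at most $7K^{4/3}/\eta$ of them. The total is at most $11K^{4/3}/\eta$.

A step that is not large has $d_k\ge\eta F_k/2$, by (21). If $N\ge22K^{4/3}/\eta$, at least half of the steps $0,\dots,N$ are of this kind. Hence $K^2\ge\eta(N+1)F_N/4$, which is the stated rate.

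Finally, among the steps with $F_k>\varepsilon$, at most $2Q^2/\eta$ are not large. By (23) with $\alpha=\varepsilon$ and $\sigma=S\ge1$, at most $4K\sqrt S/\eta$ of them are large. This proves (a).

**(b)** We force a long path by using geometrically separated scales, an idea used for quadratics in [14]. Let $m$ be the largest integer with $3m\sqrt{m+1}\le K$. For large $K$, we have $m\asymp K^{2/3}$.

For $0\le i\le m$, put $c_i=2^{m+i}$. Let $\chi_i$ be the even function with $\chi_i(0)=0$ and
$$\chi_i'(t)=\min\{e^t-1,c_i\}\qquad(t\ge0).$$
Define
$$f(x)=\sum_{i=0}^m\chi_i(x^{(i)}),\qquad x_0=(3m,\dots,3m).$$
Each $\chi_i'$ is Lipschitz, with $0\le\chi_i''\le1+|\chi_i'|$ almost everywhere. Integrating coordinate by coordinate shows that $f$ is convex and satisfies (1). Its minimizer is $0$, and $\|x_0\|\le K$. Also $\chi_i'=c_i$ on $[2m,\infty)$.

Put $\Gamma_k=\sum_{l<k}\gamma_l$, and let $X$ be the piecewise linear path with $X(\Gamma_k)=x_k$. By induction on the steps,
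$$X^{(i)}(\Gamma)=3m-c_i\Gamma\qquad\text{for }\Gamma\le m/c_i.$$
So coordinate $i$ moves by $m/2$ during the interval $[m/(2c_i),\,m/c_i]$. These $m+1$ intervals have disjoint interiors. Reaching $\Gamma=m/c_0$ therefore requires path length at least $m(m+1)/2$.

Every step has length at most $\eta$. Hence for $k\le m^2/(2\eta)$ we have $\Gamma_k\le m/c_0$, and so $x_k^{(0)}\ge2m$. For large $K$, this gives
$$\|g_k\|\ge2^m\ge1,\qquad F_k\ge\chi_0(2m)\ge2^m>K^2.$$
Since $m^2\asymp K^{4/3}$, part (b) follows. ∎
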